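# Binary Decisions and the Blackwell Order: When Two Actions Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** One experiment can be more valuable than another in every two-action decision problem without being Blackwell more informative. We determine the experiments for which this cannot happen, for any finite number of states and arbitrary signals. The answer depends only on the set of posteriors: each minimal affine dependence among them must have at most two points on either side (the *pair condition*). The sets with this property are exactly the joins of planar convex curves, pencils of lines, and crosses. When the condition fails, three actions are enough to reverse some two-action ranking. The same condition characterizes the distributions on $\mathbb R^d$ for which the linear convex order implies the convex order. It also characterizes the matrices for which directional majorization implies doubly stochastic majorization, which answers a question of Malamud (2005). As an application, we give explicit inequalities describing the feasible joint distributions of the posterior mean and variance.

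*JEL Classification:* C44, D81, D83

## 1. Introduction

Blackwell (1951, 1953) ranked experiments by their value in all decision problems, and also introduced the weaker rankings that use only problems with $k$ actions. With two states these rankings coincide for all $k\ge2$. With more states they do not, and the difference matters in practice. The two-action ranking is a finite-dimensional family of inequalities. The full ranking involves all convex functions of several variables, which have no comparably simple generators (Johansen, 1974). It is therefore natural to ask for which experiments the easy comparison implies the hard one.

The same question arises for matrices. Marshall and Olkin (1979) left open how *directional* majorization of $X$ by $Y$ relates to the existence of a doubly stochastic $D$ with $X=DY$. After showing by example that the two notions differ, Malamud (2005, Section 2.2, Question 3) asked for which $Y$ they agree. Several sufficient conditions are known. To our knowledge, no characterization has been given in either setting.

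This paper answers both questions. There are three main results.

First, two actions suffice for an experiment if and only if its posteriors satisfy the *pair condition*. Whenever two disjoint sets of posteriors can be pooled into the same belief, and no point can be dropped, each set must have at most two elements. The probabilities of the posteriors play no role. If the condition fails, there is a rival experiment that is weakly worse in all two-action problems and strictly better in a three-action problem.

Second, we list all sets that satisfy the pair condition. They are assembled from the three kinds of blocks in Table 1 by taking *joins*. For example, a signal that first reveals a cell of a partition of the states, and then produces a block within that cell, yields a join.

| Block | Shape of the set of posteriors | Example |
|---|---|---|
| Curve | Part of the boundary of a planar convex set | A normal signal about three states |
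| Pencil | Points on independent parallel lines, or on independent half-lines from one apex | The signal narrows the state to $0$ or some $i$, and gives noisy evidence between the two |
| Cross | The ends of independent segments through one point, with or without that point | One of several linearly independent yes/no questions, drawn at random, is answered |

*Table 1. The Three Blocks*

Third, the pair condition on the rows of $Y$ is the answer to Malamud's question. This takes a further argument, because the rival must then have a prescribed number of equally likely points.

The two-action ranking is also known as the zonotope order (Bertschinger and Rauh, 2014), the lift zonoid or linear convex order (Koshevoy and Mosler, 1998), and the linear-Blackwell order (Chen, 2026). Examples separating it from the convex order appear in Elton and Hill (1992), Malamud (2005), Pinelis (2025), and Guéant (2026). The known positive cases are two states (Blackwell, 1953), affinely independent points (Malamud, 2005; Martínez Pería, Massey, and Silvestre, 2005; Wu, 2023), and certain finite sets of extreme points, including convex polygons (Bhandari, 1988).

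Mathematically, the closest work is Herrmann and Joswig (2010). They use Gale duality to classify the polytopes whose regular triangulations all arise from hyperplane splits, and find joins of simplices, polygons, cross-polytopes, and prisms over simplices. For the vertex set of a polytope, the equivalence of parts (b) and (c) of our Theorem 2 is essentially their result. We add the pair condition, a different proof that covers infinite sets and non-extreme points, and the equivalence with the comparison of experiments and of matrices.

**Organization.** Section 2 sets up the model. Section 3 introduces the pair condition and states the main theorem. Section 4 gives the classification, and Section 5 treats matrices. Section 6 contains applications, and Section 7 concludes. All proofs are in the Appendix.

## 2. Comparing Experiments with Few Actions

### 2.1. Model

There are $n\ge2$ states and a full-support prior. We identify an experiment with the distribution of its posterior. It costs nothing to work on the whole hyperplane
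$$H=\{x\in\mathbb R^n: x_1+\dots+x_n=1\}.$$
A *distribution* is a Borel probability measure on $H$ with finite first moment. Experiments are the distributions on the simplex whose mean is the prior. Since $H$ is a copy of $\mathbb R^{n-1}$, our results also cover all integrable random vectors. Affine functions on $H$ are the restrictions of linear functions on $\mathbb R^n$.

A *decision problem* is a nonempty finite set $A\subset\mathbb R^n$ of actions, each given by its payoff vector. Its value function
$$h_A(x)=\max_{a\in A}a\cdot x$$
is positively homogeneous and subadditive on $\mathbb R^n$. Write $\nu\succeq_k\eta$ if
$$\int h_A\,d\nu\ge\int h_A\,d\eta\qquad\text{whenever }|A|\le k,$$
and write $\nu\succeq\eta$ if this holds for all $k$. Thus $\succeq$ is the convex order, which for experiments is the Blackwell order.

With $t_+=\max\{t,0\}$, we have $\nu\succeq_2\eta$ if and only if the means agree and $\int\ell_+\,d\nu\ge\int\ell_+\,d\eta$ for all linear $\ell$. Applying this to the functions $\ell$ that are nonpositive on $\operatorname{supp}\nu$ gives
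$$\nu\succeq_2\eta\quad\Longrightarrow\quad\operatorname{supp}\eta\subset\overline{\operatorname{conv}}\,(\operatorname{supp}\nu).\tag{1}$$

We say that *$k$ actions suffice for $\nu$* if $\nu\succeq_k\eta$ implies $\nu\succeq\eta$ for every distribution $\eta$. If $\nu$ is an experiment and $k\ge2$, then (1) shows that every such $\eta$ is an experiment too.

### 2.2. Special Cases

Three cases illustrate the definition.

(1) *Two states.* Convex functions of one variable are generated by affine functions and hinges, so two actions suffice.

(2) *Independent posteriors.* If $\operatorname{supp}\nu$ is linearly independent, then (1) and the equality of means already give $\nu\succeq\eta$.

(3) *Erasure.* There are three equally likely states. Experiment $\nu$ reveals the state with probability $1/2$ and otherwise reveals nothing. Experiment $\eta$ names one of the two false states at random. Lemma 1 below shows that $\nu\succeq_2\eta$. Yet a decision maker who must name a false state never errs under $\eta$, and errs with probability $1/6$ under $\nu$. This is the triangle example of Pinelis (2025) and Guéant (2026).

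## 3. The Pair Condition

This section shows that the mechanism behind the erasure example is the only way in which two actions can fail to suffice.

A *circuit* is a minimal linearly dependent subset of $H$. Its dependence is unique up to scale, has no zero coefficient, and has coefficients that sum to zero. It can therefore be written as
$$\sum_{i=1}^p\alpha_ix_i=\sum_{j=1}^q\gamma_jy_j,\qquad \alpha_i,\gamma_j>0,\qquad\sum_i\alpha_i=\sum_j\gamma_j=1.\tag{2}$$
We call $\{x_i\}$ and $\{y_j\}$ the two *sides* of the circuit.

**Pair Condition.** *Every circuit contained in the set $S\subset H$ has at most two points on each side.*

The condition allows one point to lie between two others, and it allows two segments to cross. It rules out a point inside a triangle, as in the erasure example. For experiments it does not depend on the prior, because a change of prior only multiplies points and coordinates by positive numbers.

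**Theorem 1.** *For any distribution $\nu$, the following are equivalent.*

1. *Two actions suffice for $\nu$.*
2. *For every distribution $\eta$, $\nu\succeq_2\eta$ implies $\nu\succeq_3\eta$.*
3. *The support of $\nu$ satisfies the pair condition.*

The intuition for necessity is that a large side permits an exchange of mass that problems with few actions cannot exploit. Suppose that $q\ge r\ge3$ in (2). Let
$$v_j=\gamma_jy_j\ \ (j<r),\qquad v_r=\sum_{j\ge r}\gamma_jy_j,\qquad z=v_1+\dots+v_r .$$
Write $z-v_j=\mu_jz_j$, with $\mu_j>0$ and $z_j\in\operatorname{conv}\{y_1,\dots,y_q\}$. Define the signed measure
$$\sigma=\sum_{i=1}^p\alpha_i\delta_{x_i}+(r-2)\sum_{j=1}^q\gamma_j\delta_{y_j}-\sum_{j=1}^r\mu_j\delta_{z_j}.\tag{3}$$
Subtracting a multiple of $\sigma$ from $\nu$ replaces mass on the circuit by $r$ posteriors, each of which leaves out one part of the large side.

**Lemma 1.** *The measure $\sigma$ has total mass zero, and $\int h_A\,d\sigma\ge0$ whenever $|A|\le r-1$. There is a problem $A^*$ with $r$ actions such that $\int h_{A^*}\,d\sigma=-1$.*

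For $r=3$, the inequality in the lemma is that of Hlawka and Popoviciu (see Popoviciu, 1965). When $\nu$ has no atoms, a single circuit carries no mass, so we average the exchange over many circuits. Let $\mathcal C_{p,q}\subset H^{p+q}$ be the set of tuples $(x_1,\dots,x_p,y_1,\dots,y_q)$ that form a circuit with the sides shown in (2).

**Proposition 1.** *Suppose that $q\ge r\ge3$ and $\nu^{\otimes(p+q)}(\mathcal C_{p,q})>0$. Then there is a distribution $\eta$ such that $\nu\succeq_{r-1}\eta$ holds and $\nu\succeq_r\eta$ fails.*

Two steps remain: passing from almost all tuples to the whole support, and proving sufficiency. Both rest on the classification in the next section.

## 4. Curves, Pencils, and Crosses

We now describe the sets that satisfy the pair condition. A set $S\subset H$ is a *block* if it is one of the following.

- A *curve*: $S$ lies in the relative boundary of a closed two-dimensional convex subset of $H$.
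- A *pencil*: there are linearly independent vectors $o,e_1,\dots,e_m$ such that every point of $S$ has the form $we_i+to$, with $w\ge0$ and $t\in\mathbb R$.
- A *cross*: there are linearly independent vectors $o,e_1,\dots,e_m$ such that every point of $S$ is a positive multiple of $o$, of some $o+e_i$, or of some $o-e_i$.

A pencil lies on parallel lines if the coordinates of $o$ sum to zero, and on half-lines from a common apex otherwise. Single points and subsets of a line are pencils. A set is a *join* of $S_1,\dots,S_J$ if it is their union and the sum of their linear spans is direct.

A *bundle* is a function $g=\ell_0+\sum_{r=1}^R(\ell_r)_+$ with all $\ell_r$ linear. It is the value function of someone who faces several two-action problems at once and adds up the payoffs.

**Theorem 2.** *For any nonempty set $S\subset H$, the following are equivalent.*

*(a) $S$ satisfies the pair condition.*

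*(b) $S$ is a join of finitely many blocks.*

*(c) For every decision problem $A$, there is a bundle $g$ with $g=h_A$ on $S$ and $g\ge h_A$ on $\operatorname{conv}S$.*

Part (c) explains sufficiency in Theorem 1. Any decision problem can be replaced by a bundle that is worth the same under $\nu$ and at least as much under the rival. On a curve, for instance, we keep the values of $h_A$ on the curve and raise the function inside as far as convexity permits. The raised function bends only along non-crossing chords, and each chord contributes one two-action problem.

**Remark 1.** The closure of a block is a block with the same span. By (b), the closure of a set satisfying the pair condition therefore satisfies it too.

**Remark 2.** With three states, two actions suffice in exactly two cases. Either all posteriors lie on the boundary of a convex set, or there are five posteriors: the vertices of a convex quadrilateral and the intersection of its diagonals. With $n\ge4$ states, two actions fail as soon as the support contains $n+1$ posteriors in general position, since these form a circuit with at least five points.

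## 5. Directional Majorization

Let $X$ and $Y$ be real $N\times d$ matrices. We say that $Y$ *directionally majorizes* $X$ if $Yv$ majorizes $Xv$ for every $v\in\mathbb R^d$. Identify $\mathbb R^d$ affinely with $H$, where $n=d+1$. Let $\nu_X$ and $\nu_Y$ be the empirical distributions of the rows.

We use two classical facts. Directional majorization is equivalent to $\nu_Y\succeq_2\nu_X$ (Hardy, Littlewood, and Pólya, 1952). The existence of a doubly stochastic $D$ with $X=DY$ is equivalent to $\nu_Y\succeq\nu_X$ (Sherman, 1951).

**Theorem 3.** *For an $N\times d$ matrix $Y$, the following are equivalent.*

1. *Every $N\times d$ matrix that $Y$ directionally majorizes has the form $DY$, with $D$ doubly stochastic.*
2. *The set of rows of $Y$ satisfies the pair condition, and so is a join of curves, pencils, and crosses.*

This answers Malamud's question. He also allows $X$ to have fewer rows than $Y$. That case reduces to ours by the completion result of Petrov reported in the same section of his paper.

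For necessity, we average the rows of an offending circuit in a way that loses nothing in one particular decision problem. The averaging loses a definite amount in every two-action problem whose indifference hyperplane passes among the new rows. A small push then yields a gain in the first problem without exhausting the slack in the others.

## 6. Applications

### 6.1. Totally Positive Experiments

Let a real signal have densities $f(s\mid\theta_j)$, for $j=1,\dots,n$. The experiment is *strictly totally positive* if
$$\det[f(s_i\mid\theta_j)]_{i,j\le n}>0\qquad\text{for all signals }s_1<\dots<s_n .$$
Normal location experiments and other one-parameter exponential families are examples.

**Corollary 1.** *Consider a strictly totally positive experiment whose signal is not concentrated on $n$ or fewer points. Two actions suffice for it if and only if $n\le3$. For $n\ge4$, if $k\ge2$ actions suffice, then $k\ge(n+1)/2$.*

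The rival experiment is unrestricted here. In particular, it need not have monotone likelihood ratios.

### 6.2. Mean–Variance Persuasion

Let a real state $\theta$ have finite second moment. The feasible distributions of the posterior mean are described by a one-parameter family of inequalities, which underlies much work on persuasion (Gentzkow and Kamenica, 2016). Since $(\theta,\theta^2)$ lies on a convex curve, Theorem 1 gives an equally explicit description when the posterior variance also matters.

**Corollary 2.** *Let $(M,V)$ be a random vector with $V\ge0$. Its law is the joint law of the posterior mean and variance under some signal if and only if $\mathbb E M=\mathbb E\theta$, $\mathbb E[M^2+V]=\mathbb E\theta^2$, and*
$$\mathbb E\big[\big((M-a)(b-M)-V\big)_+\big]\le\mathbb E\big[\big((\theta-a)(b-\theta)\big)_+\big]\quad\text{for all }a<b.\tag{4}$$

The method stops at two moments. Any five points of the curve $(\theta,\theta^2,\theta^3)$ form a circuit. So if the prior has at least five support points, the analogous inequalities for three moments are not sufficient.

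## 7. Conclusion

We have characterized the experiments, distributions, and matrices for which two-action comparisons determine the convex order. In each case the answer is the pair condition.

Some questions remain. First, for $k\ge3$ actions, Proposition 1 gives only a necessary condition, and we have no analogue of the list in Theorem 2. Second, our arguments require the posteriors to span a finite-dimensional space. With infinitely many states there may be dependences but no finite circuits. Third, we have not measured how far apart the two orders are when the pair condition fails.

## Appendix: Proofs

### A.1. Proof of Lemma 1

The total mass of $\sigma$ is $1+(r-2)-(r-1)=0$. Let $|A|\le r-1$ and $h=h_A$. By homogeneity and subadditivity,
$$\int h\,d\sigma\ \ge\ h(z)+(r-2)\sum_{j=1}^rh(v_j)-\sum_{j=1}^rh(z-v_j).\tag{5}$$
Two of the $r$ vectors $z-v_j$ share an optimal action $a$. The right side of (5) is symmetric in the $v_j$, so we may take these to be $z-v_1$ and $z-v_2$.

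The right side of (5) vanishes for linear $h$, so we may subtract $a$ from every action. Then $h\ge0$ and $h(z-v_1)=h(z-v_2)=0$. For each of the remaining $r-2$ indices, $h(z-v_j)\le\sum_ih(v_i)$. Hence (5) is nonnegative.

The circuit with $x_1$ removed is linearly independent. So for $j\le r$ there are linear functions $\lambda_j$ with
$$\lambda_j(\gamma_{j'}y_{j'})=\mathbf 1\{j=j'\}\quad(j'\le q),\qquad\lambda_j(x_i)=0\quad(i\ge2).\tag{6}$$
By (2), $\lambda_j(\alpha_1x_1)=1$ for all $j$. Let $h_{A^*}=\max_{j\le r}(-\lambda_j)$. This function equals $-1$ at $\alpha_1x_1$. It vanishes at every other $x_i$, at every $y_j$, and at every $z-v_j$. Thus $\int h_{A^*}\,d\sigma=-1$. ∎

### A.2. Proof of Proposition 1

Let $s=p+q$. The set $\mathcal C_{p,q}$ is semialgebraic, hence Borel. The coefficients in (2) are continuous on it, because they are bounded and uniquely determined. Write $\sigma_\xi$ for the measure (3) of a tuple $\xi\in\mathcal C_{p,q}$.

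Since $\mathcal C_{p,q}$ is separable and has positive measure, it contains a tuple $\xi^0$ all of whose relative neighborhoods have positive measure. Let $A^*$ be the problem that Lemma 1 gives for $\xi^0$. By continuity, $\int h_{A^*}\,d\sigma_\xi<0$ on a bounded relative neighborhood $\mathcal N$ of $\xi^0$. Define
$$\eta=\nu-\frac1{rs}\int_{\mathcal N}\sigma_\xi\,d\nu^{\otimes s}(\xi).$$
The positive terms of $\sigma_\xi$ put weight at most $r$ on each of the $s$ entries of $\xi$. Their integral over $\mathcal N$ is therefore at most $rs\,\nu$, so $\eta\ge0$. Moreover, $\eta$ has mass one and finite first moment. Lemma 1 gives $\nu\succeq_{r-1}\eta$, while $\int h_{A^*}\,d\eta>\int h_{A^*}\,d\nu$. ∎

### A.3. Proof of Theorem 2: (a) implies (b)

Call $S$ *connected* if it is not a join of two nonempty sets. Subsets inherit the pair condition. By induction on $\rho=\dim\operatorname{span}S$, it is therefore enough to show that a connected $S$ is a block. If $\rho\le2$, then $S$ lies on a line and is a pencil.

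**The case $\rho=3$.** Work in the plane $H\cap\operatorname{span}S$. If $S$ lies in the boundary of its closed convex hull, it is a curve. Otherwise some $o\in S$ is interior to $\operatorname{conv}S$. By the theorem of Steinitz (1916), $o$ is then interior to the convex hull of at most four points of $S$.

By the pair condition, no point of $S$ is interior to a triangle with vertices in $S$. So there are four points, they form a convex quadrilateral, and $o$ lies on both diagonals. Take $o$ as the origin and the diagonals as the axes.

A point of $S$ off the axes would form, with two of the vertices, a triangle with $o$ in its interior. If a half-axis contained two points of $S\setminus\{o\}$, the nearer one would be interior to the triangle formed by the farther one and the two vertices on the other axis. Hence $S$ consists of $o$ and the four vertices.

On the $i$-th diagonal, write $o=\alpha x+\alpha'x'$ with $\alpha,\alpha'>0$, and set $e_i=2\alpha x-o$. Then $o+e_i=2\alpha x$ and $o-e_i=2\alpha'x'$, so $S$ is a cross.

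**The case $\rho\ge4$.** Steps 1–3 below are elementary matroid arguments. From the pair condition they use only that circuits have at most four points.

If $B$ is a basis of a subspace and $v$ lies in that subspace, let $|v|_B$ be the number of nonzero coordinates of $v$. If $B\subset S$ and $v\in S\setminus B$, then $v$ and the elements of $B$ appearing in it form a circuit. Hence
$$|v|_B\le3\quad\text{whenever }B\subset S\text{ and }v\in S\cap\operatorname{span}B.\tag{7}$$

**Lemma 2.** *Let $U$ be a nonzero proper subspace of $\operatorname{span}S$ that is spanned by points of $S$. There are a linearly independent set $E\subset S\setminus U$ with $|E|\ge2$ and a nonzero vector $w\in U\cap\operatorname{span}E$ with the following property. For every basis $B\subset S$ of $U$, the set $E$ and the elements of $B$ appearing in $w$ form a circuit. In particular, $|E|+|w|_B\le4$.*

*Proof.* Since $S$ is connected, $\operatorname{span}(S\setminus U)$ meets $U$ nontrivially. Choose a minimal finite $E\subset S\setminus U$ whose span does so. Then $|E|\ge2$ and $E$ is independent.

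By minimality, every nonzero vector of $U\cap\operatorname{span}E$ involves all elements of $E$. This intersection is therefore one-dimensional; let $w$ span it. Up to scale, the only dependence in $E\cup B$ equates the two expansions of $w$, so its support is a circuit. ∎

*Step 1: $S$ contains a circuit with four points.* Apply Lemma 2 to the span of one point of $S$. This gives a circuit with three or four points. If it has three, apply Lemma 2 to its span, and let $B$ consist of two of its points that are not proportional to $w$. Then $|w|_B=2$ and $|E|=2$, so $E\cup B$ is a circuit with four points.

*Step 2: three concurrent lines.* Let $\{a,b,c,d\}$ be such a circuit, and apply Lemma 2 to its span. Any three of its points form a basis $B$, and $|w|_B\le2$ for each of these bases.

Each point of the circuit involves all three of the others, so $w$ is proportional to none of them. After relabeling, $w$ is therefore a combination of $a$ and $b$ with nonzero coefficients. Now expand $b$ in the basis $\{a,c,d\}$. This shows that $w$ has nonzero coordinates on $c$ and $d$, so its coordinate on $a$ vanishes. Thus $w\in\operatorname{span}\{c,d\}$. Also $|E|=2$.

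Put $o=w$. Call $L_1,\dots,L_m$ a *star* if the following hold:

- each $L_i$ is a two-dimensional subspace containing $o$;
- each $L_i$ contains two points of $S$ that are not proportional to $o$;
- the sum of the $L_i$ has dimension $m+1$.

We have shown that $\operatorname{span}\{a,b\}$, $\operatorname{span}\{c,d\}$, and $\operatorname{span}E$ form a star with $m=3$.

*Step 3: a maximal star covers $S$.* Take a star with $m$ maximal, so that $m\ge3$, and let $U=\sum_iL_i$. Choose $e_i\in L_i$ such that $o,e_1,\dots,e_m$ is a basis of $U$. The two designated points of $S$ in $L_i$ are nonzero multiples of $e_i+to$, where $t$ ranges over a two-element set $T_i$.

Fix an index $j$, and choose $t_i\in T_i$ for each $i\ne j$. The corresponding points, together with both designated points of $L_j$, form a basis $B\subset S$ of $U$. Consider
$$v=\sum_iv_ie_i+so,\qquad I=\{i:v_i\ne0\}.$$
For $i\ne j$, the coordinate of $v$ on the point from $L_i$ is nonzero exactly when $i\in I$. The remaining part of $v$ is
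$$v_je_j+\Big(s-\sum_{i\ne j}v_it_i\Big)o\ \in L_j.\tag{8}$$

If $0<|I|<m$, take $j\notin I$, and choose the $t_i$ so that (8) is a nonzero multiple of $o$. This vector involves both designated points of $L_j$, so $|v|_B=|I|+2$.

If $|I|=m$, the coefficient of $o$ in (8) takes at least three values as the $t_i$ vary, because $m-1\ge2$. One of these values lies outside $v_jT_j$. For that choice, (8) involves both designated points, so $|v|_B=m+1\ge4$.

In sum, some basis gives $|v|_B\ge3$ if $|I|\ge1$, and some basis gives $|v|_B\ge4$ if $|I|\ge2$. By (7), every point of $S\cap U$ therefore lies in some $L_i$.

Suppose that $U\ne\operatorname{span}S$, and apply Lemma 2 to $U$. Its vector $w$ has $|w|_B\le2$ for all our bases, so $w$ is a multiple of $o$. Then $|w|_B=2$ and $|E|=2$, so $\operatorname{span}E$ extends the star. This contradicts maximality. Hence $S\subset\bigcup_iL_i$.

*Step 4: signs.* Write each point $x\in S\cap L_i$ that is not proportional to $o$ as $x=\omega_x(e_i+t_xo)$. Call two such points of the same $L_i$ *opposite* if their factors $\omega$ have opposite signs. If there is no opposite pair, then $S$ is a pencil, after replacing some of the $e_i$ by $-e_i$.

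Suppose instead that some $L_i$ contains an opposite pair. For any two such points $x,x'$ of a common $L_j$,
$$o=\frac{x/\omega_x-x'/\omega_{x'}}{t_x-t_{x'}}.\tag{9}$$
The coefficients of $x$ and $x'$ in (9) have the same sign exactly when the points are opposite. If one subspace of the star held an opposite pair and another held a non-opposite pair, equating the two expressions (9) would give a circuit with sides of sizes three and one. The pair condition excludes this.

Hence all pairs in every $L_j$ with $j\ne i$ are opposite. Applying the same argument to one such $L_j$ shows that all pairs in $L_i$ are opposite too. Three points cannot be mutually opposite, so each subspace of the star contains exactly two points of $S$ that are not proportional to $o$.

Change the sign of $o$, if necessary, so that its coordinates have positive sum. Then both coefficients in (9) are positive for every subspace. Redefining the $e_j$ as in the case $\rho=3$ shows that $S$ is a cross. ∎

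### A.4. Proof of Theorem 2: (b) implies (c)

Fix $A$, and let $h=h_A$. Both $h$ and all bundles are positively homogeneous, so we may rescale points by positive numbers. Linear functions defined on a subspace are extended arbitrarily to $\mathbb R^n$.

**Pencils.** Write $v=\sum_iw_ie_i+to$. Let $s_0<\dots<s_R$ be the values of $a\cdot o$ for $a\in A$. For $s\in[s_0,s_R]$, define the concave functions
$$\psi_i(s)=\max\{a\cdot e_i:\ a\in\operatorname{conv}A,\ a\cdot o=s\}.$$
Let $\ell_r(v)=s_rt+\sum_iw_i\psi_i(s_r)$.

Suppose that all $w_i\ge0$. Then $s\mapsto st+\sum_iw_i\psi_i(s)$ is concave. So the increments $\ell_r(v)-\ell_{r-1}(v)$ change sign at most once, from positive to negative. Therefore
$$g(v):=\ell_0(v)+\sum_{r=1}^R\big(\ell_r(v)-\ell_{r-1}(v)\big)_+=\max_r\ell_r(v).$$
Each $a\in A$ satisfies $a\cdot v\le\ell_r(v)$, where $s_r=a\cdot o$. Hence $g(v)\ge h(v)$. If at most one $w_i$ is nonzero, then each $\ell_r(v)$ equals $a\cdot v$ for some $a\in\operatorname{conv}A$, so $g(v)=h(v)$.

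**Crosses.** Subtracting an action that is optimal at $o$, we may assume that $h\ge0$ and $h(o)=0$. For $v=\sum_iw_ie_i+to$, let
$$g(v)=\sum_i\big[h(o+e_i)(w_i)_++h(o-e_i)(-w_i)_+\big].$$
Then $g=h$ at $o$ and at each $o\pm e_i$. Any $v\in\operatorname{conv}S$ has $t\ge\sum_i|w_i|$, and
$$v=\sum_i|w_i|\big(o+\operatorname{sign}(w_i)e_i\big)+\Big(t-\sum_i|w_i|\Big)o .$$
Subadditivity gives $h(v)\le g(v)$.

**Curves.** Let $S\subset\partial K$, where $K$ is closed, convex, and two-dimensional. If $K$ contains a line, then $\partial K$ consists of at most two parallel lines, and $S$ is a pencil. Otherwise the closed cone generated by $K$ is pointed and has a compact planar section. After rescaling, we may thus assume that $K$ is compact.

Choose a finite, non-collinear set $T\subset\partial K$ that contains the endpoints of $K\cap\{x:a\cdot x=a'\cdot x\}$ whenever $a,a'\in A$ and this set is a segment or a point. On each arc of $\partial K$ between consecutive points of $T$, a single action is optimal.

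On the polygon $Q=\operatorname{conv}T$, let $G$ be the largest convex function with $G\le h$ on $T$. Then $G\ge h$ on $Q$, and $G=h$ on $T$. The maximal regions on which $G$ is affine are the projections of the lower faces of $\operatorname{conv}\{(t,h(t)):t\in T\}$, so they are polygons with vertices in $T$. An edge shared by two of them has its endpoints on $\partial K$ and passes through the interior of $K$. It is therefore a full chord of $K$.

Now consider an arc with consecutive endpoints $t,t'\in T$, on which action $a$ is optimal. There are two cases.

- If the arc is the segment $[t,t']$, then $h$ is affine on it. Since $G\ge h$ is convex and agrees with $h$ at $t$ and $t'$, we have $G=h$ on the arc.
- Otherwise the chord $[t,t']$ is a side of $Q$ and cuts off a cap of $K$, namely the convex hull of the arc. By convexity, $h(x)=a\cdot x$ on the cap. Define $G=h$ there. This agrees with the previous definition on the chord. On the adjacent polygon we have $G(x)\ge h(x)\ge a\cdot x$, so $G$ bends convexly across the chord.

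We have now cut $K$ into cells by finitely many non-crossing chords. The function $G$ is continuous, is affine on each cell, and bends convexly across each chord. Moreover, $G=h$ on $\partial K$ and $G\ge h$ on $K$.

For each chord $c$, let $\ell_c$ be the difference of the two affine pieces that meet along $c$. Then $G-\sum_c(\ell_c)_+$ is affine on each cell and has the same affine piece on adjacent cells. It is therefore affine on $K$, so $G$ is the restriction of a bundle.

**Joins.** Let $S$ be the join of $S_1,\dots,S_J$, with bundles $g_1,\dots,g_J$. Let $\pi_j$ be the projections associated with the direct sum of their spans, and set $g=\sum_jg_j\circ\pi_j$. Then $g$ is a bundle and $g=h$ on $S$. If $v\in\operatorname{conv}S$, then each $\pi_jv$ is a nonnegative multiple of a point of $\operatorname{conv}S_j$. Hence $g(v)\ge\sum_jh(\pi_jv)\ge h(v)$. ∎

### A.5. Proof of Theorem 2: (c) implies (a)

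Suppose that $S$ contains a circuit with $q\ge3$. Take $\sigma$ and $A^*$ from Lemma 1 with $r=3$, and let $g$ be the bundle for $A^*$. The positive terms of $\sigma$ lie on $S$, and its negative terms lie on $\operatorname{conv}S$. Hence
$$\int g\,d\sigma\le\int h_{A^*}\,d\sigma=-1.$$
But $g$ is a sum of value functions of problems with at most two actions, so Lemma 1 gives $\int g\,d\sigma\ge0$. This is a contradiction. ∎

### A.6. Proof of Theorem 1

Clearly statement 1 implies statement 2.

Suppose that statement 2 holds. By Proposition 1 with $r=3$, every $\mathcal C_{p,q}$ with $q\ge3$ is a null set. Draw an infinite independent sequence from $\nu$. Almost surely, its range is a dense subset of $\operatorname{supp}\nu$ and contains no circuit with a side of three or more points. By Remark 1, $\operatorname{supp}\nu$ satisfies the pair condition.

Finally, suppose that statement 3 holds and that $\nu\succeq_2\eta$. Given $A$, take the bundle $g$ from Theorem 2(c) with $S=\operatorname{supp}\nu$. By (1) and continuity, $g\ge h_A$ on $\operatorname{supp}\eta$. Therefore
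$$\int h_A\,d\eta\le\int g\,d\eta\le\int g\,d\nu=\int h_A\,d\nu.\qquad∎$$

### A.7. Proof of Theorem 3

Theorem 1 shows that statement 2 implies statement 1. Conversely, suppose that some rows of $Y$ form a circuit $C$ as in (2), with $q\ge3$. Let $s=p+q$. We modify one copy of each of these $s$ rows and leave all other rows unchanged.

Take $\lambda_1,\dots,\lambda_q$ as in (6), with $r=q$, and let $h^*=\max_j(-\lambda_j)$. Then $h^*=-\lambda_j$ on $C_j=C\setminus\{y_j\}$. Set $j(i)=i$ for $i\le q$, and $j(i)=1$ for $q<i\le s$.

There is a doubly stochastic $s\times s$ matrix $D$, with columns indexed by $C$, whose $i$-th row has support exactly $C_{j(i)}$. Indeed, this pattern forbids one entry in each row, and at most $p+1\le s-2$ entries in each column. Delete the row and the column of any allowed entry. Each remaining row has at least $s-2$ allowed entries, and each remaining column has at least one, so Hall's condition holds. Every allowed entry thus belongs to an allowed permutation matrix. Let $D$ be the average of all these matrices.

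Let $u_i=\sum_{c\in C}D_{ic}\,c$. Then
$$\sum_iu_i=\sum_{c\in C}c,\qquad-\sum_i\lambda_{j(i)}(u_i)=\sum_{c\in C}h^*(c).\tag{10}$$
Each $C_j$ spans the affine hull $F$ of $C$, so each $u_i$ lies in the relative interior of $\operatorname{conv}C$. Let $R$ be a compact convex subset of that relative interior which contains a neighborhood, in $F$, of every $u_i$.

Let $\mathcal L$ be the compact set of affine functions $\ell$ on $F$ that satisfy $\max_C|\ell|=1$ and vanish somewhere on $R$. Each $\ell\in\mathcal L$ is strictly positive at one point of $C$ and strictly negative at another. Since $q\ge3$, some $C_j$ contains both points. Jensen's inequality is then strict in row $j$, so
$$\sum_i\ell(u_i)_+<\sum_{c\in C}\ell(c)_+.\tag{11}$$
By compactness, the gap in (11) is bounded away from zero on $\mathcal L$.

Now set
$$u_1'=u_1+\varepsilon(y_2-y_1),\qquad u_2'=u_2-\varepsilon(y_2-y_1),\qquad u_i'=u_i\quad(i\ge3).$$
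For small $\varepsilon>0$, these points lie in $R$ and satisfy (11) for all $\ell\in\mathcal L$. An affine function with no zero in $R$ has constant sign there. For such a function, (10) gives
$$\sum_i\ell(u_i')_+=\Big(\sum_{c\in C}\ell(c)\Big)_+\le\sum_{c\in C}\ell(c)_+ .$$
So the matrix $X$ with the new rows satisfies $\nu_Y\succeq_2\nu_X$. However, by (6) and (10),
$$\sum_ih^*(u_i')\ge-\sum_i\lambda_{j(i)}(u_i')=\sum_{c\in C}h^*(c)+\varepsilon\Big(\frac1{\gamma_1}+\frac1{\gamma_2}\Big).$$
Thus $\nu_Y\succeq\nu_X$ fails, and $X$ is not a doubly stochastic image of $Y$. ∎

### A.8. Proof of Corollary 1

The posteriors at any $n$ distinct signals are linearly independent. So the circuits among realized posteriors are exactly the sets of $n+1$ of them. By Cramer's rule and the positivity of the determinants, the signs in such a circuit alternate with the order of the signals. Its larger side therefore has $q=\lceil(n+1)/2\rceil$ points.

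If $n\le3$, the realized posteriors satisfy the pair condition. By Remark 1, so does the support, and Theorem 1 applies.

If $n\ge4$, then $q\ge3$, and $n+1$ independent signals are distinct with positive probability. Proposition 1 with $r=q$ shows that $q-1$ actions do not suffice. ∎

### A.9. Proof of Corollary 2

Let $\nu$ be the law of $(\theta,\theta^2)$, and let $\eta$ be the law of $(M,M^2+V)$. By Strassen (1965), two integrable laws are in convex order if and only if they admit a martingale coupling. So feasibility is equivalent to $\nu\succeq\eta$. The parabola is a curve, so by Theorems 1 and 2 this is equivalent to $\nu\succeq_2\eta$.

The stated conditions are special cases of $\nu\succeq_2\eta$. Conversely, assume that they hold. Since the means agree and $\ell_+=\ell+(-\ell)_+$, we need to check each nonconstant affine $\ell$ only up to a nonzero factor. There are two cases.

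First, let $\ell(x_1,x_2)=-x_2+\beta x_1-\gamma$. If the quadratic $\ell(\theta,\theta^2)$ has two distinct real roots, the required inequality is (4). Otherwise the quadratic is nonpositive everywhere. Since $V\ge0$, both integrals of $\ell_+$ then vanish.

Second, let $\ell(x_1,x_2)=x_1-a$. Divide (4) by $b$ and let $b\to\infty$. Dominated convergence gives $\mathbb E(M-a)_+\le\mathbb E(\theta-a)_+$. ∎

## References

Bertschinger, N., and J. Rauh (2014): "The Blackwell Relation Defines No Lattice," arXiv:1401.3146.

Bhandari, S. K. (1988): "Multivariate Majorization and Directional Majorization; Positive Results," *Sankhyā A*, 50, 199–204.

Blackwell, D. (1951): "Comparison of Experiments," *Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability*, 93–102.

Blackwell, D. (1953): "Equivalent Comparisons of Experiments," *Annals of Mathematical Statistics*, 24, 265–272.

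Chen, K. (2026): "Ranking Statistical Experiments via the Linear Convex Order and the Lorenz Zonoid: Economic Applications," arXiv:2502.06530.

Elton, J., and T. P. Hill (1992): "Fusions of a Probability Distribution," *Annals of Probability*, 20, 421–454.

Gentzkow, M., and E. Kamenica (2016): "A Rothschild–Stiglitz Approach to Bayesian Persuasion," *American Economic Review*, 106(5), 597–601.

Guéant, O. (2026): "Convex Order Beyond Dimension One: Projection Tests, Counterexamples and Gaussian Mixtures," arXiv:2610.07404.

Hardy, G. H., J. E. Littlewood, and G. Pólya (1952): *Inequalities*, 2nd ed., Cambridge University Press.

Herrmann, S., and M. Joswig (2010): "Totally Splittable Polytopes," *Discrete and Computational Geometry*, 44, 149–166.

Johansen, S. (1974): "The Extremal Convex Functions," *Mathematica Scandinavica*, 34, 61–68.

Koshevoy, G., and K. Mosler (1998): "Lift Zonoids, Random Convex Hulls and the Variability of Random Vectors," *Bernoulli*, 4, 377–399.

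Malamud, S. M. (2005): "Inverse Spectral Problem for Normal Matrices and the Gauss–Lucas Theorem," *Transactions of the American Mathematical Society*, 357, 4043–4064. Section numbers refer to arXiv:math/0304158.

Marshall, A. W., and I. Olkin (1979): *Inequalities: Theory of Majorization and Its Applications*, Academic Press.

Martínez Pería, F. D., P. G. Massey, and L. E. Silvestre (2005): "Weak Matrix Majorization," *Linear Algebra and Its Applications*, 403, 343–368.

Pinelis, I. (2025): "Does the Convex Order Between the Distributions of Linear Functionals Imply the Convex Order Between the Probability Distributions Over $\mathbb R^d$?" arXiv:2510.04269.

Popoviciu, T. (1965): "Sur certaines inégalités qui caractérisent les fonctions convexes," *Analele Ştiinţifice ale Universităţii Al. I. Cuza din Iaşi*, 11B, 155–164.

Sherman, S. (1951): "On a Theorem of Hardy, Littlewood, Polya, and Blackwell," *Proceedings of the National Academy of Sciences*, 37, 826–831.

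Steinitz, E. (1916): "Bedingt konvergente Reihen und konvexe Systeme," *Journal für die reine und angewandte Mathematik*, 146, 1–52.

Strassen, V. (1965): "The Existence of Probability Measures with Given Marginals," *Annals of Mathematical Statistics*, 36, 423–439.

Wu, W. (2023): "A Geometric Blackwell's Order," *Economics Letters*, 226, 111082.
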